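\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\title[Ricci-flat metrics and line arrangements]{Conical Calabi-Yau metrics on line arrangements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Borbon and Spotti that a weighted line arrangement in \(\mathbb{CP}^2\) satisfying the Calabi-Yau and Troyanov conditions carries a unique conical Ricci-flat K\"ahler metric, polynomially asymptotic to a flat cone at each multiple point. The metric is a limit of smooth solutions of Yau's equation. A removable singularity argument compares it with the flat cones, and the weak Harnack inequality gives the rate of convergence. No reference metric, conical Schauder theory or weighted linear theory is used.
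\end{abstract}

\maketitle

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau} and its extensions to degenerate volume forms \cite{Kol, EGZ} produce Ricci-flat metrics on log Calabi-Yau pairs, but say little about their shape near the boundary divisor. Smooth and normal crossing divisors are treated in \cite{Don, JMR, CGP, GP}. Line arrangements in the plane were treated by de Borbon and Spotti \cite{dBS}. In this paper we give a new proof of their theorem.

Let \(L_1,\ldots,L_n\) be distinct lines in \(X=\mathbb{CP}^2\), with union \(L\), and let \(0<\beta_j<1\) satisfy
\begin{equation}\label{CY}
\sum_{j=1}^n(1-\beta_j)=3 .
\end{equation}
Denote by \(x_i\) the points lying on at least two lines, and put \(J_i=\{j: x_i\in L_j\}\), \(d_i=|J_i|\) and \(L_j^\times=L_j\setminus\bigcup_i\{x_i\}\). Whenever \(d_i\geq3\) we impose the Troyanov conditions
\begin{equation}\label{Troy}
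2\max_{j\in J_i}(1-\beta_j)<\sum_{j\in J_i}(1-\beta_j)<2 .
\end{equation}
Each \(x_i\) then has a model: a flat K\"ahler cone \(g_{F_i}\) on \(\C^2\) with angles \(2\pi\beta_j\) along the lines through \(x_i\) (see Section \ref{cones}). Its radius function is written \(r_i\).

\begin{theorem}[\cite{dBS}]\label{main}
Up to a constant factor, there is exactly one Ricci-flat K\"ahler metric \(g_{RF}\) on \(X\setminus L\) with the following properties. It has cone angle \(2\pi\beta_j\) along \(L_j^\times\) for every \(j\), and there are \(\mu>0\) and complex coordinates \(\Psi_i\) centred at the points \(x_i\) such that
\begin{equation}\label{asym}
|\Psi_i^*g_{RF}-g_{F_i}|_{g_{F_i}}=O(r_i^\mu)\quad\text{as } r_i\to0 .
\end{equation}
\end{theorem}

The proof in \cite{dBS}, which is the only previous one we know, follows a continuity path through singular metrics. It needs a glued reference metric with an upper bound on its bisectional curvature, Donaldson's Schauder estimates \cite{Don}, and a Fredholm theory in weighted spaces together with a description of the subquadratic harmonic functions on the cones. It also needs the conical \(C^{2,\alpha}\) estimate of \cite{CW} and a weighted Moser iteration. All of these are avoided here. We rely only on the construction of the model cones and on classical results for smooth metrics, plurisubharmonic functions and scalar elliptic equations.

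\begin{remark}
Our exponent \(\mu\) comes from a Harnack constant. The method of \cite{dBS} also gives a range of admissible exponents in terms of the spectra of the links. That information is not part of Theorem \ref{main}, and we do not recover it.
\end{remark}

\subsection*{Outline of proof of Theorem \ref{main}}

We smooth the singular volume form in such a way that Yau's metrics have \(\Ric\geq0\). Two applications of the maximum principle then control their limit \(\omega\) along the lines. Near a multiple point, with model \(\omega_F\), they give only \(\tr_\omega\omega_F\leq C|z|^{-2}\). However, \(\log\tr_\omega\omega_F\) is subharmonic because the model is flat, and a singularity of logarithmic size at a point is removable because \(\omega\) has bounded potentials. Hence \(\omega\) is uniformly equivalent to \(\omega_F\).

Next, let \(h\) be the conformal multiple of the metric that has the same determinant as \(g_F\). For every \(g_F\)-parallel metric \(\sigma\) with that determinant, the function \(w_\sigma=\tr_\sigma h-2\) is comparable to \(|h-\sigma|^2\) and satisfies \(\Delta w_\sigma\geq c|\nabla h|^2\). The quantity \(M(t)=\min_\sigma\sup_{r<t}w_\sigma\) therefore obeys
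\[
M(1)\leq C\int_{r<2}|\nabla h|^2\leq C'\big(M(4)-M(1)\big),
\]
and the same holds at every scale. So \(M\) decays like a power of \(t\). This one estimate gives both \eqref{asym} and the H\"older regularity along the lines.

\subsection*{Earlier work}

The estimates of Section \ref{smooth} are variants of known ones. The Chern-Lu inequality was used for conical metrics in \cite{JMR}, the idea of treating one component of the divisor at a time is due to Datar and Song \cite{DS}, and barriers of the form \((|s|^2+\epsilon)^\beta\) come from \cite{CGP, GP}. The iteration in Section \ref{holder} adapts the approach of Giaquinta and Hildebrandt \cite{GH} to the H\"older continuity of harmonic maps. Related arguments for the Monge-Amp\`ere equation are Tian's integral estimate for conical metrics \cite{Tian} and the Liouville theorem of Li, Li and Zhang \cite{LLZ}, which also plays the subharmonicity of the metric against the constraint on its determinant.

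The closest statement to our Proposition \ref{decay} is due to Klemmensen \cite{Kle}. Using a Liouville theorem and a blow-up argument, he deduces polynomial convergence from uniform equivalence on Calabi-Yau cones with smooth link. Polynomial convergence to tangent cones in other settings is proved in \cite{HS, CS, Zhang}, and local metrics violating the first inequality in \eqref{Troy} are constructed in \cite{dBE}.

\subsection*{Organization of the paper}
\begin{itemize}
\item \emph{Background: Section \ref{background}.} We state the results that we quote and describe the model cones.
\item \emph{Estimates: Sections \ref{equivalence} and \ref{holder}.} The first constructs the metric and compares it with the models. The second is local and independent of the first.
\item \emph{Conclusion: Section \ref{conclusion}.} We deduce Theorem \ref{main}.
\end{itemize}

\section{Background}\label{background}

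\subsection{Classical results}

We identify a K\"ahler metric \(g\) with its form \(\omega=ig_{a\bar b}dz^a\wedge d\bar z^b\), and write \(\Delta u=g^{a\bar b}u_{a\bar b}\) and \(\langle\partial u,\partial v\rangle=\operatorname{Re}(g^{a\bar b}u_a\overline{v_b})\). The symbol \(\approx\) means that each side is at most a constant times the other. In homogeneous coordinates \(Z\) we put \(\omega_{FS}=i\dd\log|Z|^2\), so that \(\Ric(\omega_{FS})=3\omega_{FS}\). Besides basic pluripotential theory \cite{Dem}, we use the following.

\begin{itemize}
\item \emph{The Monge-Amp\`ere equation.} If \(F>0\) is smooth and \(\int_XF\omega_{FS}^2=\int_X\omega_{FS}^2\), there is a smooth K\"ahler metric \(\omega=\omega_{FS}+i\dd\varphi\) with \(\omega^2=F\omega_{FS}^2\) and \(\sup\varphi=0\) \cite{Yau}. For any \(p>1\), the norm \(\|\varphi\|_{L^\infty}\) is bounded in terms of \(p\) and \(\|F\|_{L^p}\) \cite{Kol}. On an open set where \(\omega\approx\omega_{FS}\) and all derivatives of \(F\) are bounded, the Evans-Krylov and Schauder estimates give interior bounds on all derivatives of \(\varphi\) \cite{Siu}. Two bounded \(\omega_{FS}\)-plurisubharmonic functions with the same Monge-Amp\`ere measure differ by a constant \cite{Blocki}.

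\item \emph{Bochner formulas.} If \(\Ric(\omega)\geq0\) and \(\omega'\) is K\"ahler, the Chern-Lu inequality \cite{Lu} states that
\begin{equation}\label{CL}
\Delta\log\tr_\omega\omega'\geq-A\tr_\omega\omega' .
\end{equation}
Here \(A\geq 0\) depends only on an upper bound for the bisectional curvature of \(\omega'\), and \(A=0\) if \(\omega'\) is flat. If \(\ell\) is holomorphic with \(\partial\ell\neq0\), and \(\xi\) is a unit \((1,0)\)-vector orthogonal to \(\ker\partial\ell\), then
\begin{equation}\label{Boch}
\Delta\log|\partial\ell|^2\geq\Ric(\xi,\bar\xi).
\end{equation}
If \(\Ric(\omega)=0\) and \(V\) is a holomorphic vector field, then \(\Delta|V|^2=|\nabla^gV|^2\).

\item \emph{De Giorgi-Nash-Moser theory} \cite[Chapter 4]{HL}. Consider a uniformly elliptic operator \(\partial_a(A^{ab}\partial_b)\) with bounded measurable coefficients on the ball \(B_4\subset\mathbb{R}^4\). Non-negative weak subsolutions \(w\) and supersolutions \(u\) in \(W^{1,2}_{loc}(B_4)\) satisfy
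\begin{equation}\label{Moser}
\sup_{B_1}w\leq C\int_{B_2}w,\qquad\int_{B_3}u\leq C\inf_{B_1}u,
\end{equation}
where \(C\) depends only on the ellipticity constants.
\end{itemize}

\subsection{Conical singularities along a smooth curve}

Let \(\C_\beta\) denote \(\C\) with the metric \(\beta^2|z|^{2\beta-2}|dz|^2\). As in \cite{dBS}, cone angles are understood in the following sense, which goes back to \cite{Don}.

\begin{definition}\label{coneangle}
A K\"ahler metric has cone angle \(2\pi\beta\) along a smooth curve if the following holds in all local complex coordinates in which the curve is \(\{z_1=0\}\). The matrix of the metric in the frame \((|z_1|^{1-\beta}\partial_{z_1},\partial_{z_2})\) extends H\"older continuously to the curve, and on the curve it is diagonal and positive definite.
\end{definition}

\subsection{Polyhedral K\"ahler cones}\label{cones}

A \emph{model cone} is a flat K\"ahler cone metric \(g_F=dr^2+r^2\bar g\) on the complement of finitely many lines \(\{\ell_j=0\}\) through \(0\in\C^2\), of one of the two kinds below. We again write \(L\) for the union of the lines. In both cases \(r\) is continuous on \(\C^2\), and \(\omega_F\) is a positive multiple of \(i\dd r^2\).

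\begin{itemize}
\item \emph{Products} \(\C_{\beta_1}\times\C_{\beta_2}\) with \(0<\beta_1,\beta_2\leq1\). An axis with \(\beta_j=1\) is not counted in \(L\).

\item \emph{Regular cones}, with \(d\geq3\) lines whose angles satisfy \eqref{Troy}. There is a unique conformal metric of curvature \(4\) on \(\mathbb{CP}^1\) with these cone angles at the corresponding points \cite{Tro, LT}, and \(g_F\) is its lift through the Hopf map \cite{Panov, dB}. It has cone angle \(2\pi\beta_j\) along \(\{\ell_j=0\}\setminus\{0\}\). Its rays are the Euclidean ones, and \(r(\lambda z)=|\lambda|^\gamma r(z)\), where \(2\gamma=2-\sum_j(1-\beta_j)\). By homogeneity and the compactness of the unit sphere,
\begin{equation}\label{model}
g_F\approx|z|^{2\gamma-2}\Big(g_{euc}+\sum_j\big(|\ell_j|/|z|\big)^{2\beta_j-2}|d\ell_j|^2\Big).
\end{equation}
\end{itemize}

For both kinds, \(\omega_F^2\approx\prod_j|\ell_j|^{2\beta_j-2}\omega_{euc}^2\), and \(|z|\leq Cr\) near the origin. The \emph{model at} a point \(p\) of the arrangement is the cone determined by the lines through \(p\), in affine coordinates centred at \(p\). It is a product when there are at most two such lines.

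We put \(B_R=\{r<R\}\) and \(B_R^*=B_R\setminus L\), and we denote the Levi-Civita connection of \(g_F\) by \(\nabla\). Since \(\nabla\) is flat and \(B_R^*\subset\C^2\setminus L\) is a homotopy equivalence, parallel tensors on \(B_R^*\) extend uniquely to the whole cone.

\begin{lemma}\label{parallel}
Let \(\sigma\) be a parallel Hermitian metric on a model cone with \(L\neq\emptyset\). If the cone is regular, \(\sigma\) is a multiple of \(g_F\). If it is a product, \(\sigma\) is obtained by rescaling the two factors. In either case \(P^*\sigma=g_F\) for a diagonal linear map \(P\) preserving each line.
\end{lemma}

\begin{proof}
For a product with \(\beta_1<1\), say, the holonomy around \(\{z_1=0\}\) is a non-trivial rotation of the first factor and is trivial on the second. So the factors are \(\sigma\)-orthogonal.

For a regular cone, let \(T=g_F^{-1}\sigma\), a parallel endomorphism. The Euler field \(E=z_1\partial_{z_1}+z_2\partial_{z_2}\) equals \(\gamma(r\partial_r)^{1,0}\), so \(\nabla E=\gamma\,\mathrm{Id}\). The field \(V=TE\) is holomorphic off \(L\) and satisfies \(|V|_{g_F}\leq C|z|^\gamma\). By \eqref{model} we have \(|V|_{euc}\leq C|z|\), so \(V\) extends to a linear vector field on \(\C^2\). By \eqref{model} again, \(d\ell_j(V)=0\) on \(\{\ell_j=0\}\). A linear map of \(\C^2\) preserving three distinct lines is scalar, so \(TE=aE\) for a constant \(a\). Applying \(\nabla\) gives \(T=a\,\mathrm{Id}\).

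The last assertion follows because dilations of \(\C^2\), or of a factor, rescale the corresponding metric.
\end{proof}

We will also use \emph{cone coordinates}, as in \cite{dBS, dBE}. These are given by a homeomorphism \(x:\C^2\to\mathbb{R}^4\), a diffeomorphism off \(L\), such that \(|x|=r\), the set \(L\) is a union of \(2\)-planes, and \(g_F\approx|dx|^2\). For a product, replace \(|z_a|\) by \(|z_a|^{\beta_a}\) and keep the arguments. For a regular cone, each singular circle of the link \(S^3\) has a tubular neighbourhood with coordinates \((\zeta,e^{is})\) in which \(\bar g\approx|\zeta|^{2\beta_j-2}|d\zeta|^2+ds^2\). Replace \(|\zeta|\) by an increasing function equal to \(|\zeta|^{\beta_j}\) near the circle and to \(|\zeta|\) near the boundary of the tube. This makes \(\bar g\) uniformly equivalent to the round metric, and we extend the map radially.

\section{Uniform equivalence}\label{equivalence}

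The goal of this section is the following.

\begin{proposition}\label{equiv}
There is a bounded \(\omega_{FS}\)-plurisubharmonic function \(\varphi\) on \(X\) such that \(\omega=\omega_{FS}+i\dd\varphi\) is a smooth Ricci-flat K\"ahler metric on \(X\setminus L\), and \(\omega\approx\omega_F\) near each \(p\in L\), where \(\omega_F\) is the model at \(p\).
\end{proposition}

\subsection{Smooth approximation}\label{smooth}

Let \(\ell_j(Z)\) be a linear form defining \(L_j\). For \(0<\epsilon\leq1\) put \(q_j=|\ell_j|^2+\epsilon|Z|^2\), and note that \(i\dd\log q_j\geq0\). Let \(\omega_\epsilon=\omega_{FS}+i\dd\varphi_\epsilon\), with \(\sup\varphi_\epsilon=0\), be Yau's solution of
\begin{equation}\label{MA}
\omega_\epsilon^2=c_\epsilon\prod_j\big(q_j/|Z|^2\big)^{\beta_j-1}\omega_{FS}^2 ,
\end{equation}
where \(c_\epsilon\) normalizes the volume. By \eqref{CY},
\begin{equation}\label{Ric}
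\Ric(\omega_\epsilon)=\sum_j(1-\beta_j)\,i\dd\log q_j\geq0 .
\end{equation}

The product in \eqref{MA} increases to \(\prod_j(|\ell_j|/|Z|)^{2\beta_j-2}\) as \(\epsilon\downarrow0\). This limit lies in some Lebesgue space of exponent greater than \(1\). Indeed, each \(1-\beta_j\) is less than \(1\), and at a multiple point the singular factor is homogeneous of degree \(-2\sum_{j\in J_i}(1-\beta_j)>-4\). Hence \(c_\epsilon\) has a positive limit, and \(|\varphi_\epsilon|\leq C\). Throughout this subsection constants are independent of \(\epsilon\), and \(\Delta\) and norms refer to \(\omega_\epsilon\).

By \eqref{CL} and the identity \(\Delta\varphi_\epsilon=2-\tr_{\omega_\epsilon}\omega_{FS}\), we have
\[
\Delta\big(\log\tr_{\omega_\epsilon}\omega_{FS}-(A+1)\varphi_\epsilon\big)\geq\tr_{\omega_\epsilon}\omega_{FS}-2(A+1).
\]
The maximum principle gives
\begin{equation}\label{lower}
\tr_{\omega_\epsilon}\omega_{FS}\leq C .
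\end{equation}

Now fix \(p\in L_j\) and choose unitary homogeneous coordinates with \(p=[1:0:0]\). In the chart \(Z=(1,z)\), drop the index \(j\), so that \(\ell\) is linear and \(q=|\ell|^2+\epsilon(1+|z|^2)\).

\begin{lemma}\label{line}
The function \(v=q^{\beta-1}|\partial\ell|^2\) is at most \(C\) on \(\{|z|\leq1\}\).
\end{lemma}

\begin{proof}
We work on \(\{|z|<2\}\), where \(\tr_{\omega_\epsilon}\omega_{euc}\leq C\) by \eqref{lower}. At a given point take a unitary frame \(\xi,\zeta\) with \(\partial\ell(\zeta)=0\). By \eqref{Boch} and \eqref{Ric},
\[
\Delta\log v\geq(1-\beta)\big((\log q)_{\xi\bar\xi}-\Delta\log q\big)=-(1-\beta)(\log q)_{\zeta\bar\zeta}\geq-C,
\]
because \((\log q)_{\zeta\bar\zeta}\leq q_{\zeta\bar\zeta}/q=\epsilon|\zeta|^2_{euc}/q\leq|\zeta|_{euc}^2\). Since \(\Delta\log q\geq0\), we have \(|\partial q|^2\leq q\Delta q\), and therefore
\[
\Delta q^\beta=\beta q^{\beta-1}\Delta q-\beta(1-\beta)q^{\beta-2}|\partial q|^2\geq\beta^2q^{\beta-1}\Delta q\geq\beta^2v .
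\]
Finally, \(\eta=4-|z|^2\) satisfies \(\Delta\log\eta\geq-C\eta^{-2}\). The function \(\log(\eta^2v)+q^\beta\) has an interior maximum, and there \(0\geq\beta^2v-C\eta^{-2}\). As \(q^\beta\) is bounded, it follows that \(\eta^2v\leq C\) everywhere.
\end{proof}

By \eqref{MA} and \eqref{lower}, \(\omega_\epsilon\approx\omega_{FS}\) on compact subsets of \(X\setminus L\), uniformly in \(\epsilon\). So a sequence \(\varphi_\epsilon\) with \(\epsilon\to0\) converges in \(C^\infty_{loc}(X\setminus L)\). The limit \(\varphi\) is bounded, and hence extends to an \(\omega_{FS}\)-plurisubharmonic function on \(X\). The metric \(\omega=\omega_{FS}+i\dd\varphi\) is Ricci-flat on \(X\setminus L\) by \eqref{Ric}. Near any \(p\in L\) it satisfies
\begin{equation}\label{limit}
\omega^2\approx\omega_F^2,\qquad\tr_\omega\omega_{euc}+\sum_{j:\,p\in L_j}|\ell_j|^{2\beta_j-2}|\partial\ell_j|_\omega^2\leq C .
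\end{equation}

\subsection{Removing the multiple points}

\begin{proof}[Proof of Proposition \ref{equiv}]
Since \(\omega^2\approx\omega_F^2\), it suffices to bound \(v=\tr_\omega\omega_F\) near \(p\). If the model is a product, \eqref{limit} does this already.

Suppose that the model is regular. Rescale the coordinates so that \(\{|z|\leq2\}\) meets only the lines through \(p\) and \eqref{limit} holds there, and let \(U=\{|z|<1\}\). By \eqref{model} and \eqref{limit}, and by \eqref{CL} with \(A=0\),
\[
v\leq C|z|^{-2},\qquad\Delta\log v\geq0\qquad\text{on }U\setminus L .
\]

We first observe that \(t=-\log|z|^2\) has finite energy:
\begin{equation}\label{energy}
\int_{U\setminus L}|\partial t|^2\omega^2=2\int_{U\setminus L}i\partial t\wedge\bar\partial t\wedge\omega\leq C\int_{U\setminus L}|z|^{-2}\,\omega_{euc}\wedge\omega<\infty .
\end{equation}
Indeed, \(\omega=i\dd\psi\) for a bounded plurisubharmonic function \(\psi\) near \(\overline U\). Up to constant factors, \(\omega_{euc}\wedge i\dd\psi\) is the Euclidean Laplacian of \(\psi\) and \(|z|^{-2}\) is the Newtonian kernel of \(\mathbb{R}^4\). The last integral is thus finite by the Riesz representation formula, because \(\psi(0)>-\infty\).

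Let \(Q\) be the product of the \(\ell_j\) vanishing at \(p\), scaled so that \(|Q|\leq1\) on \(U\). Let \(m\) be the supremum of \(\log v\) on \(\{1/2\leq|z|<1\}\setminus L\). For \(\delta>0\) put
\[
u=\log v+\delta\log|Q|-m,\qquad w=\max(u,0).
\]
Then \(\Delta u\geq0\) on \(U\setminus L\). The function \(w\) vanishes for \(|z|\geq1/2\) and near each point of \(L\setminus\{0\}\), and \(w\leq Ct\).

Let \(\chi\) equal \(1\) for \(t\leq T\) and \(0\) for \(t\geq2T\), and be linear in \(t\) in between. Then \(\chi^2w\) is Lipschitz with compact support in \(U\setminus L\). We multiply \(\Delta u\geq0\) by \(\chi^2w\), integrate by parts and use the Cauchy-Schwarz inequality to obtain
\[
\int\chi^2|\partial w|^2\omega^2\leq4\int w^2|\partial\chi|^2\omega^2\leq C\int_{\{t\geq T\}\setminus L}|\partial t|^2\omega^2 ,
\]
with \(C\) independent of \(T\). By \eqref{energy}, the right hand side tends to zero as \(T\to\infty\). So \(w\) is constant on the connected set \(U\setminus L\), and hence zero. Letting \(\delta\to0\) gives \(v\leq e^m\).
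\end{proof}

\section{H\"older estimate}\label{holder}

Fix a model cone \(g_F\), possibly the Euclidean one, and a number \(\Lambda\geq1\). In this section \(g\) is a K\"ahler metric on \(B_R^*\) with Laplacian \(\Delta\), such that
\begin{equation}\label{Lambda}
\Lambda^{-1}g_F\leq g\leq\Lambda g_F .
\end{equation}
Constants depend only on \(g_F\) and \(\Lambda\). Integrals and suprema are taken off \(L\). Norms and determinants of Hermitian forms refer to \(g_F\).

\subsection{Two integral inequalities}

In cone coordinates \(L\) has codimension two. Logarithmic cut-offs therefore give Lipschitz functions \(0\leq\chi_m\leq1\), vanishing near \(L\), such that \(\chi_m\to1\) off \(L\) and \(\int_{B_4}|\partial\chi_m|^2\to0\). Consequently, a bounded locally Lipschitz function on \(B_t^*\), \(t\leq 4\), whose gradient is square integrable belongs to \(W^{1,2}(B_t)\): it is the limit of its products with \(\chi_m\).

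\begin{lemma}\label{sub}
Suppose that \(R=4\), and let \(w\geq0\) be smooth and bounded on \(B_4^*\) with \(\Delta w\geq0\). Then
\[
\sup_{B_1}w\leq C\int_{B_2}w,\qquad\int_{B_2}\Delta w\leq C\Big(\sup_{B_4}w-\sup_{B_1}w\Big).
\]
\end{lemma}

\begin{proof}
We integrate with the volume form of \(g\). Let \(\eta\geq0\) be Lipschitz with compact support in \(B_4\). Testing \(\Delta w\geq0\) against \((\eta\chi_m)^2w\) gives
\[
\int(\eta\chi_m)^2|\partial w|^2\leq4\int w^2|\partial(\eta\chi_m)|^2 .
\]
The right hand side is bounded as \(m\to\infty\), so \(w\in W^{1,2}_{loc}(B_4)\). Testing against \(\eta\chi_m\) and using Fatou's lemma now gives
\begin{equation}\label{weak}
0\leq\int\eta\,\Delta w\leq-\int\langle\partial\eta,\partial w\rangle .
\end{equation}
Thus, in cone coordinates, \(w\) is a weak subsolution on all of \(B_4\) of a uniformly elliptic equation in divergence form. The first inequality follows from \eqref{Moser}.

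For the second, put \(u=\sup_{B_4}w-w\), a non-negative supersolution. Take \(\eta\geq0\) to be a fixed smooth function of \(r^2\), equal to \(1\) on \(B_2\) and supported in \(B_3\). Since \(i\dd r^2\) is a multiple of \(\omega_F\), condition \eqref{Lambda} gives \(|\partial\eta|+|\Delta\eta|\leq C\). We integrate by parts once more in \eqref{weak}, which is justified by inserting \(\chi_m\), and apply \eqref{Moser}:
\[
\int_{B_2}\Delta w\leq\int\langle\partial\eta,\partial u\rangle=-\int u\,\Delta\eta\leq C\int_{B_3}u\leq C\inf_{B_1}u . \qedhere
\]
\end{proof}

\begin{lemma}\label{poincare}
Let \(h\) be a smooth bounded Hermitian form on \(B_2^*\), and let \(\tau\) be its orthogonal projection in \(L^2(B_2,g_F)\) onto the parallel Hermitian forms. Then
\[
\int_{B_2}|h-\tau|^2\leq C\int_{B_2}|\nabla h|^2 .
\]
If the eigenvalues of \(h\) lie in \([\Lambda^{-1},\Lambda]\), then so do those of \(\tau\).
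\end{lemma}

\begin{proof}
If the inequality fails, there are smooth bounded forms \(h_m\), orthogonal to the parallel ones, with \(\|h_m\|_{L^2}=1\) and \(\|\nabla h_m\|_{L^2}\to0\). By Kato's inequality the functions \(|h_m|\) are bounded in \(W^{1,2}(B_2)\), and hence in \(L^4(B_2)\). Rellich's theorem, applied in local parallel frames, gives a subsequence converging in \(L^2_{loc}(B_2^*)\) to a parallel form. By the \(L^4\) bound the convergence holds in \(L^2(B_2)\). The limit then has norm one and is orthogonal to itself, a contradiction.

The projection \(\Pi\) onto an eigenspace of \(\tau\) is parallel, so \(\int_{B_2}\tr\big(\Pi(h-\tau)\big)=0\). The corresponding eigenvalue is thus the mean of \(\tr(\Pi h)/\tr\Pi\), which proves the last assertion.
\end{proof}

\subsection{The decay estimate}

\begin{proposition}\label{decay}
There are \(C>0\) and \(0<\mu<1\), depending only on \(g_F\) and \(\Lambda\), with the following property. Let \(g\) be a Ricci-flat K\"ahler metric on \(B_R^*\) satisfying \eqref{Lambda}. Write \(\omega^2=e^{2f}\omega_F^2\) and \(h=e^{-f}g\). Then there is a parallel Hermitian metric \(\sigma\) such that
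\[
|h-\sigma|\leq C(r/R)^\mu\quad\text{on }B_R^* .
\]
\end{proposition}

\begin{proof}
We have \(\det h=1\), and the eigenvalues of \(h\) lie in \([\Lambda^{-1},\Lambda]\). Let \(\mathcal P\) be the set of parallel Hermitian metrics of determinant one. For \(\sigma\in\mathcal P\) and \(0<t\leq R\), define
\[
w_\sigma=\tr_\sigma h-2,\qquad M(t)=\inf_{\sigma\in\mathcal P}\ \sup_{B_t}w_\sigma .
\]
If \(\lambda\) and \(\lambda^{-1}\) are the eigenvalues of \(h\) relative to \(\sigma\), then \(w_\sigma=(\lambda-1)^2/\lambda\geq0\). The function \(M\) is non-decreasing, and the choice \(\sigma=g_F\) shows that \(M\leq2\Lambda\). A bound on \(w_\sigma\) at one point confines \(\sigma\) to a compact subset of \(\mathcal P\). So the infimum is attained at some \(\sigma_t\), and \(\sigma_t\approx g_F\) uniformly in \(t\). There are three steps.

\begin{itemize}
\item \emph{Subharmonicity.} For \(\sigma\in\mathcal P\) with \(\sigma\approx g_F\), we claim that
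\begin{equation}\label{key}
w_\sigma\approx|h-\sigma|^2,\qquad|\nabla h|^2\leq C\,\Delta w_\sigma .
\end{equation}
The first relation follows from the formula for \(w_\sigma\). For the second, note that \(f\) is pluriharmonic, since both metrics are Ricci-flat. Write locally \(f=k+\bar k\) with \(k\) holomorphic, and take a local parallel \(\sigma\)-unitary frame \(e_1,e_2\). The fields \(V_a=e^{-k}e_a\) are holomorphic, \(|V_a|_g\leq C\), and \(h_{a\bar b}=g(V_a,\overline{V_b})\). Therefore
\[
\partial h_{a\bar b}=g(\nabla^gV_a,\overline{V_b}),\qquad\Delta w_\sigma=\sum_a\Delta|V_a|_g^2=\sum_a|\nabla^gV_a|_g^2 ,
\]
which proves the claim.

\item \emph{Contraction.} We claim that \(M(t/4)\leq\vartheta M(t)\) for a constant \(\vartheta<1\). The hypotheses and \(\mathcal P\) are preserved by the dilations of the cone, combined with the corresponding rescaling of the metrics, so we may take \(t=4\). By \eqref{key} and Lemma \ref{sub}, applied to \(w=w_{\sigma_4}\),
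\[
\int_{B_2}|\nabla h|^2\leq C\Big(M(4)-\sup_{B_1}w\Big)\leq C\big(M(4)-M(1)\big).
\]
Take \(\tau\) from Lemma \ref{poincare} and put \(\sigma=\tau/\sqrt{\det\tau}\). Then \(\sigma\in\mathcal P\) and \(\sigma\approx g_F\). If \(\lambda_1,\lambda_2\) are the eigenvalues of \(h\) relative to \(\tau\), then
\[
w_\sigma=\frac{(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2}{\sqrt{\lambda_1\lambda_2}}\leq C|h-\tau|^2 .
\]
Lemmas \ref{sub} and \ref{poincare} now give
\[
M(1)\leq\sup_{B_1}w_\sigma\leq C\int_{B_2}|h-\tau|^2\leq C\int_{B_2}|\nabla h|^2\leq C_0\big(M(4)-M(1)\big).
\]
The claim follows with \(\vartheta=C_0/(1+C_0)\).

\item \emph{Iteration.} Choose \(0<\mu<1\) with \(\vartheta\leq4^{-2\mu}\). Then \(M(t)\leq C(t/R)^{2\mu}\), and so \(|h-\sigma_t|\leq C(t/R)^\mu\) on \(B_t^*\). Parallel forms have constant norm, so \(|\sigma_s-\sigma_t|\leq C(t/R)^\mu\) for \(s<t\). Hence \(\sigma_s\) converges to some \(\sigma\in\mathcal P\) as \(s\to0\), and \(|h-\sigma|\leq C(t/R)^\mu\) on \(B_t^*\) for every \(t\leq R\). \qedhere
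\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

Let \(g_{RF}=g\) be the metric of Proposition \ref{equiv}. Near \(p\in L\), write \(\omega^2=e^{2f}\omega_F^2\) and \(h=e^{-f}g\) as above. The function \(f\) is bounded and pluriharmonic off \(L\), so it extends to a smooth pluriharmonic function near \(p\).

\subsection{Asymptotics}

Let \(p=x_i\). Proposition \ref{decay} and the bound \(|f-f(0)|\leq C|z|\leq Cr\) give
\[
|g-e^{f(0)}\sigma|_{g_F}\leq Cr^\mu
\]
for a parallel metric \(\sigma\). By Lemma \ref{parallel}, a linear change of coordinates takes \(e^{f(0)}\sigma\) to \(g_F\). This proves \eqref{asym}, with \(\mu\) the least of finitely many exponents.

\subsection{Cone angles}

Let \(p\in L_j^\times\) and \(\beta=\beta_j\). Take any complex coordinates centred at \(p\) with \(L_j=\{z_1=0\}\), and let \(g_F\) be the metric of \(\C_\beta\times\C\) in these coordinates. Since \(z_1/\ell_j\) is holomorphic and nowhere zero, we still have \(g\approx g_F\) near \(p\), and the corresponding \(f\) is smooth. So it suffices to check Definition \ref{coneangle} for the matrix \(H\) of \(h\) in the frame \((|z_1|^{1-\beta}\partial_{z_1},\partial_{z_2})\). Distances below refer to \(g_F\), and \(\rho=|z_1|^\beta\leq1\) is the distance to the line.

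Apply Proposition \ref{decay} with a fixed radius, centred at each \(y\in L_j\) near \(p\). By Lemma \ref{parallel} we obtain a positive diagonal matrix \(H_y\) such that
\begin{equation}\label{online}
|H(x)-H_y|\leq C\dist(x,y)^\mu ,
\end{equation}
with \(C\) independent of \(y\).

For \(x\notin L_j\) and a small \(c=c(\beta)>0\), the map \((z_1^\beta,z_2)\) identifies the ball of radius \(c\rho(x)\) about \(x\) with a Euclidean ball. There our frame differs from a parallel one by the phase \(e^{i(1-\beta)\arg z_1}\) in its first vector, and this phase has gradient at most \(C/\rho(x)\). Proposition \ref{decay} for the Euclidean model gives, after decreasing \(\mu\) if necessary,
\begin{equation}\label{offline}
|H(x)-H(x')|\leq C\big(\dist(x,x')/\rho(x)\big)^\mu\quad\text{if }\dist(x,x')<c\rho(x).
\end{equation}

Now let \(x,x'\notin L_j\) be near \(p\), and put \(\delta=\dist(x,x')\). If \(\delta<c\rho(x)^2\), then \eqref{offline} gives \(|H(x)-H(x')|\leq C\delta^{\mu/2}\). Otherwise both points lie within \(C\delta^{1/2}\) of \(y=(0,z_2(x))\), and \eqref{online} gives the same bound. So \(H\) extends H\"older continuously to \(L_j\), and its value at \(y\) is the positive diagonal matrix \(H_y\).

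\subsection{Uniqueness}

Let \(\omega'\) be another metric with the properties in the theorem. The function \(\log(\omega'^2/\omega^2)\) is pluriharmonic on \(X\setminus L\) and locally bounded along each \(L_j^\times\). It therefore extends across the \(L_j^\times\), and then across the points \(x_i\) by Hartogs' theorem. So it is constant.

Near any point of \(L\) we have \(\omega'\leq i\dd\psi\) off \(L\), where \(\psi\) is a multiple of the function \(r^2\) of a model cone in suitable coordinates. This \(\psi\) is bounded and plurisubharmonic. By the Skoda-El Mir theorem \cite[Chapter III]{Dem}, the extension of \(\omega'\) by zero is a closed positive current, and locally it is at most \(i\dd\psi\). If \(\psi'\) is a local potential of this current, then \(\psi'\) and \(\psi-\psi'\) both agree almost everywhere with plurisubharmonic functions. Both are thus locally bounded above, and so \(\psi'\) is locally bounded.

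Since \(H^{1,1}(X,\mathbb{R})\) is one dimensional, we can rescale \(\omega'\) so that \(\omega'=\omega_{FS}+i\dd\varphi'\) with \(\varphi'\) bounded. The Monge-Amp\`ere measures of the bounded functions \(\varphi\) and \(\varphi'\) do not charge \(L\) and have the same total mass. They are proportional off \(L\), so they are equal. By \cite{Blocki}, \(\varphi'-\varphi\) is constant, and \(\omega'=\omega\). \qed

\end{document}
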